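# The Optimal Level of Manipulation in Belief Elicitation with Competing Incentives

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal with budget $\beta$ elicits beliefs from $n$ recommenders in order to follow a target decision function $f$. The recommenders have private stakes in the decision, of total size at most $\gamma$. Wüthrich, York and Parkes bounded the resulting manipulation, and their bounds match up to a logarithmic factor for one family of piecewise-linear targets. We find the exact answer for every target. As $\gamma/\beta\to0$, the least achievable manipulation is asymptotic to $\Gamma_f\cdot\gamma/\beta$, where $\Gamma_f$ is an explicit integral of squared slopes. For arbitrary $\gamma/\beta$, we determine the optimum within a factor $O(n^2)$ for every target, and within an absolute constant for the piecewise-linear family. When the stakes come from a rational briber, we determine the budget needed for exact implementation within a factor of five, again for every target.

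## 1 Introduction

A health agency that must order vaccine months ahead will ask epidemiologists how likely the coming flu season is to be severe. It can reward accuracy with a proper scoring rule. But an epidemiologist who advises the manufacturer also gains from a large order, and will give up some expected score to obtain one. How closely can the agency follow its intended policy on a limited budget?

Wüthrich, York and Parkes [11], henceforth WYP, introduced a model for this question. They proved a lower bound on manipulation in terms of one measure of sensitivity, $\Delta_f$, and an upper bound in terms of another, $\nabla_f$. For *bounded-linear* targets and small stakes, the two bounds agree up to a logarithmic factor. For general targets they can be arbitrarily far apart.

We prove four results in their model.

1. For every target, we find the optimal manipulation under small stakes, including its leading constant. No regularity of the target is assumed.
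2. For stakes of any size, we give a formula that is correct within a factor $O(n^2)$ for every target. A factor of order $\sqrt n/\log^2 n$ is unavoidable for this formula.
3. For bounded-linear targets, we remove both the logarithmic gap and the restriction to small stakes.
4. For every target, we find the budget that defeats a rational briber, within a factor of five.

### 1.1 Overview of the Results

Write $\rho=\gamma/\beta$, and let $\mathrm{OPT}_f(\rho)$ be the least worst-case distance between the action taken and the target action.

**Example 1.** The agency wants to order $f(Q)=\ell\cdot\frac1n\sum_iQ_i$ doses, where $Q_i$ is the belief of recommender $i$. For small $\rho$, the results of WYP place $\mathrm{OPT}_f(\rho)/\rho$ between $\frac{\ell^2}{16n\log(3n)}$ and $\frac{6\ell^2}{n}$. We show that it converges to $\frac{\ell^2}{2n}$, and that $\mathrm{OPT}_f(\rho)$ has order $\min\{\rho\ell^2/n,\ \ell\}$ for all $\rho$.

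#### 1.1.1 Intrinsic Competing Incentives

Let $L_i(x)$ be the steepest slope of $f$ in coordinate $i$ at $q_i=x$, over all beliefs of the others.

**Theorems 1 and 2 (informal).** *For every target $f$,*
$$\lim_{\rho\to0}\frac{\mathrm{OPT}_f(\rho)}{\rho}=\Gamma_f:=\max_{o\in\{0,1\}}\ \sum_{i=1}^n\int_0^1|o-x|\,L_i(x)^2\,dx ,$$
*and $\mathrm{OPT}_f(\rho)\le5\rho\Gamma_f$ for all $\rho$.*

When stakes are large or $f$ is discontinuous, the principal may do better by following a smoother rule $g$. This leads to
$$K_f(\rho):=\inf_{g:[0,1]^n\to\mathbb R_+}\big\{\|f-g\|_\infty+\rho\,\Gamma_g\big\}.$$

**Theorems 3 and 4 (informal).** *For every $f$ and $\rho$, the ratio $K_f(\rho)/\mathrm{OPT}_f(\rho)$ lies between $1/5$ and $O(n^2)$. It is bounded by an absolute constant for bounded-linear targets, but not in general.*

#### 1.1.2 Competing Incentives due to a Briber

Suppose that the stakes are bribes from a third party who gains at most $\upsilon$ per unit of the action. The relevant quantity is now the sensitivity of $\sqrt f$.

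**Theorem 5 (informal).** *Exact implementation of $f$ requires $\beta\ge4\upsilon\,\Gamma_{\sqrt f}$, and it is possible if $\beta\ge20\upsilon\,\Gamma_{\sqrt f}$.*

The corresponding conditions of WYP differ from each other by the ratio $\nabla_f/\Delta_f$ and by a further factor $\max f/\min f$.

### 1.2 Related work

The model is due to WYP [11]. So is the approach of bounding manipulation by concentrating the scoring rule where the target is steep. Their adaptive-payment rule has curvature linear in the slope of the target, whereas the optimal curvature turns out to be quadratic. Lemma 2 and Proposition 1 below build on their arguments, in particular their random walk and their subdivision of a step.

Boutilier [2] earlier studied a single expert with an interest in the decision. He characterized truthful compensation when that interest is known, and bounded misreports through the local convexity of the score when it is not. Cowgill [3] elicits both the forecast and the stake of a single agent and maximizes expected profit under a known prior. Lovén and Tarkoma [7] study a scored report that also triggers an approval decision. Hartline et al. [6] optimize bounded scoring rules to encourage effort. These works do not address the worst-case error with several recommenders and a shared budget.

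Witkowski et al. [10] showed that a forecaster whose reward depends on other reports may misreport if she considers those reports informative about the outcome. We turn this effect into a lower bound. We also use the representation of proper scoring rules by weight functions [9], the monotonicity of optimal choices [8], and the sharp maximal inequality of Grafakos and Montgomery-Smith [5]. The quantity $K_f$ has the form of Peetre's $K$-functional [1].

## 2 Problem Definition

We follow WYP. All functions are Borel. When recommender $i$ is fixed, $(x,z)$ denotes the profile with $x$ in coordinate $i$ and $z\in[0,1]^{n-1}$ in the others.

### 2.1 Basic Set-up

There is an outcome $O\in\{0,1\}$. The type of recommender $i$ has three components:

- a signal $Y_i$;
- a function $P_i$, where $P_i(y)$ is the probability she would assign to $O=1$ if she saw the whole signal profile $y$;
- a stake, or competing incentive, $C_i\in\mathbb R$.

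All $3n$ components are independent under a prior $D$ that is common knowledge among the recommenders. The posterior belief of $i$ is $Q_i=\mathbb E[P_i(Y)\mid P_i,Y_i]$. The prior *satisfies $\gamma$* if $\sum_i|C_i|\le\gamma$ almost surely. It is *finite* if it has finite support, and a *point prior* if it has a single atom.

The principal knows neither $D$ nor the signal spaces. Her target is a function $f:[0,1]^n\to\mathbb R_+$ of the beliefs.

### 2.2 Mechanisms

**Definition 1 (Mechanism).** A mechanism with budget $\beta$ consists of a decision rule $F:[0,1]^n\to\mathbb R_+$ and payments $\mathrm{pay}_i(r,o)\ge0$ with $\sum_i\mathrm{pay}_i(r,o)\le\beta$. For each fixed $r_{-i}$, the payment $\mathrm{pay}_i$ is a strictly proper scoring rule in $r_i$.

Recommenders simultaneously submit reports $R_i\in[0,1]$, and $i$ maximizes her subjective expectation of $\mathrm{pay}_i(R,O)+C_iF(R)$. The *error* is $|F(R)-f(Q)|$.

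A recommender with no stake is truthful if her belief depends only on her own signal, or if her payment depends only on her own report and $O$. Otherwise she need not be, and this will matter.

### 2.3 Solution Concepts

**Definition 2.** Fix $\gamma>0$.

- A mechanism is *$\epsilon$-accurate* if every finite prior satisfying $\gamma$ has some Bayes–Nash equilibrium (BNE) whose error is at most $\epsilon$ almost surely.
- A mechanism *guarantees* error $\epsilon$ if every finite prior has a BNE and, under every prior satisfying $\gamma$, the error is at most $\epsilon$ almost surely whenever each recommender best-responds to some belief about the others' strategies.

$\mathrm{OPT}_f(\rho)$ is the infimum of those $\epsilon$ for which an $\epsilon$-accurate mechanism exists. By scaling, it depends on $\beta$ and $\gamma$ only through $\rho=\gamma/\beta$.

Our lower bounds apply to the first, weaker requirement. Our upper bounds on $\mathrm{OPT}_f$ meet the second, which covers all rationalizable play. All mechanisms that we construct are continuous, so they have a BNE under every finite prior by Glicksberg's theorem [4].

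## 3 Manipulation due to Intrinsic Competing Incentives

### 3.1 Lower Bounds on Manipulation

#### 3.1.1 Sensitivity of Target Decision Functions

**Definition 3 (Quadratic sensitivity).** An *envelope* of $f$ is a tuple of nonnegative functions $L_1,\dots,L_n\in L^2[0,1]$ such that
$$|f(y,z)-f(x,z)|\le\int_x^yL_i\qquad\text{for all } i,\ z \text{ and } x<y .$$
For the least envelope, set
$$\Gamma_f:=\max_{o\in\{0,1\}}\sum_i\int_0^1|o-x|\,L_i(x)^2dx,\qquad E_f:=\sum_i\int_0^1L_i(x)^2dx .$$
If $f$ has no envelope, set $\Gamma_f=E_f=\infty$.

The condition says that each $f(\cdot,z)$ is absolutely continuous with $|\partial_if(\cdot,z)|\le L_i$ almost everywhere. This is preserved under countable pointwise infima of envelopes, so a least envelope exists up to null sets. For continuously differentiable $f$, it is $L_i(x)=\max_z|\partial_if(x,z)|$.

We recall the two measures of WYP. A *$(k,\delta)$-walk* $X^0,\dots,X^k$ in the cube starts at a random point. It then displaces $k$ fixed coordinates by random amounts of size at most $\delta$, one at a time, in an independent and uniformly random order. Let $\Lambda_f(k,\delta)$ be the supremum of $\mathbb E\sum_j|f(X^j)-f(X^{j-1})|$ over such walks. Then
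$$\Delta_f=\sup_{k,\delta}\frac{\Lambda_f(k,\delta)^2}{k\delta\log(3k)},\qquad \nabla_f=m\cdot\max_i\|\tilde L_i\|_1\cdot\max_i\|\tilde L_i\|_\infty .$$
In the second formula, $f$ is Lipschitz and depends on $m$ coordinates, and $\tilde L$ is the envelope given by its largest generalized partial derivatives. WYP prove the lower bound $\rho\Delta_f/16-O(\rho^2)$ and the upper bound $6\rho\nabla_f$.

**Lemma 1.** *We have $\Gamma_f\le E_f\le2\Gamma_f$ and $\Delta_f\le E_f$. For Lipschitz $f$, we also have $E_f\le\nabla_f$.*

*Proof.* The two sums in the definition of $\Gamma_f$ add up to $E_f$. A step of a walk in coordinate $i$ changes $f$ by at most $\sqrt\delta\,\|L_i\|_2$, so $\Lambda_f(k,\delta)^2\le k\delta E_f$. Finally, $\|L_i\|_2^2\le\|\tilde L_i\|_1\|\tilde L_i\|_\infty$. ∎

Each of the earlier measures can be off by an unbounded factor.

- For $n=2$ and $0<\tau<1$, let $f$ be $(q_1+q_2-1)/\tau$ clipped to $[0,1]$. Then $\Gamma_f=1/\tau^2$. But $\Lambda_f(k,\delta)\le k\min\{1,\delta/\tau\}$, so $\Delta_f\le2/\tau$.
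- For $f(q)=q_1+\frac1n\sum_iq_i$, we have $\Gamma_f\le2$ and $\nabla_f\ge n$.

#### 3.1.2 General Lower Bound on Manipulation

**Theorem 1.** *Let $f$ be any target, let $0<\kappa<\Gamma_f$, and let $0<\tau<1$. There is $\rho_0>0$ such that the following holds whenever $0<\gamma/\beta\le\rho_0$. For every mechanism with budget $\beta$, there is a finite prior satisfying $\gamma$ under which every BNE has*
$$|F(R)-f(Q)|>\kappa\cdot\gamma/\beta$$
*with probability at least $1-\tau$.*

The proof, in Appendix A.2, has three steps.

1. To resist a stake, the score of $i$ needs curvature proportional to $(\partial_if)^2$.
2. Wherever $i$ has influence, this curvature cannot change with the other reports. If it did, a recommender who finds those reports informative would misreport even without a stake.
3. The curvature needed at the worst profile for each $i$ is therefore present at all profiles. At the all-zeros and all-ones profiles, the principal must pay for all of it at once.

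The logarithm can also be removed from the lower bound of WYP in its original form, which uses point priors and holds with probability one. The next statement replaces their $\log(3k)$ by $8$.

**Proposition 1.** *Let $\Lambda=\Lambda_f(k,\delta)$ be finite, and let $0<\epsilon<\Lambda^2/(128k\delta/\rho+4k\Lambda)$. For every mechanism there is a point prior satisfying $\gamma$ under which every BNE has error greater than $\epsilon$ with probability one.*

### 3.2 The Squared-Slope Mechanism

For $0<h\le1$, let $M_hL(x)$ be the supremum of the averages of $L$ over subintervals of $[0,1]$ that contain $x$ and have length at most $h$. We use the following result of [5]: the uncentered maximal operator has norm $1+\sqrt2$ on $L^2(\mathbb R)$. In particular, $\|M_hL\|_2\le(1+\sqrt2)\|L\|_2$.

**Definition 4 (Squared-slope payments).** Let $g$ have least envelope $L$, and let $\zeta>0$. Put
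$$J=\max_{o\in\{0,1\}}\sum_i\int_0^1|o-x|\,\big(L_i\cdot M_hL_i+\zeta\big)\,dx,\qquad\lambda=\beta/J,\qquad w_i=\lambda\,(L_i\cdot M_hL_i+\zeta).$$
The squared-slope payments for $g$ are
$$\mathrm{pay}_i(r,1)=\int_0^{r_i}(1-x)\,w_i(x)\,dx,\qquad\mathrm{pay}_i(r,0)=\int_{r_i}^1x\,w_i(x)\,dx .$$

These payments are nonnegative and respect the budget. Reporting $r$ with belief $q$ loses $\int_q^r(x-q)w_i(x)\,dx$ in expectation, so they are strictly proper. The maximal function deters long misreports that would otherwise collect small gains on many scales.

**Theorem 2.** *Let $\Gamma_f<\infty$, and use $F=f$ with the squared-slope payments for $f$.*

*(a) With $h=1$ and $\zeta$ small enough, the mechanism guarantees error $\frac52\rho E_f\le5\rho\Gamma_f$ for every $\rho$.*

*(b) For every $\kappa>\Gamma_f$, there are $h$ and $\zeta$ for which it guarantees error $\kappa\rho$ for all sufficiently small $\rho$.*

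By Lemma 1, part (a) improves on the bound $6\rho\nabla_f$ for every nonconstant Lipschitz target. Theorems 1 and 2 together give our main result.

**Corollary 1.** *For every $f:[0,1]^n\to\mathbb R_+$, we have $\lim_{\rho\to0}\mathrm{OPT}_f(\rho)/\rho=\Gamma_f\in[0,\infty]$.*

Thus, to first order, nothing is gained by distorting the decision rule or by letting a payment depend on other reports.

### 3.3 Competing Incentives of Arbitrary Size

It is natural to conjecture that $\mathrm{OPT}_f(\rho)$ and $K_f(\rho)$ always agree up to an absolute constant. This is true for each fixed $n$, and false uniformly in $n$.

**Theorem 3.** *(a) For every target $f$ and every $\rho>0$,*
$$\frac{K_f(\rho)}{6400\,n^2}\le\mathrm{OPT}_f(\rho)\le5K_f(\rho).$$

*(b) For infinitely many $n$, there are a polynomial target $f$ and a $\rho>0$ with $K_f(\rho)\ge\frac1{32}$ and $\mathrm{OPT}_f(\rho)=O(\log^2n/\sqrt n)$.*

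In part (b), the average reports of several large groups determine which expert is followed, and the budget is steered toward that expert. The averages are so concentrated that the expert gains little by treating them as informative.

### 3.4 Bounded-Linear Target Decision Functions

Write $[x]_\alpha$ for $x$ clipped to $[-\alpha,\alpha]$. Up to relabeling, a *bounded-linear* target has the form
$$f(q)=\bar f+\Big[\frac\ell m\sum_{i=1}^m[q_i-t]_\alpha\Big]_{\alpha'},\qquad t\in[\tfrac1{10},\tfrac9{10}],\quad0<\alpha\le1,\quad\alpha'\ge\frac{\alpha|\ell|}{10}.$$
WYP also require $|\ell|\le\sqrt m/\alpha$, which we do not need.

**Theorem 4.** *There is an absolute constant $c_0>0$ such that, for every bounded-linear target and every $\rho>0$,*
$$c_0\min\Big\{\frac{\rho\alpha\ell^2}m,\ \alpha|\ell|\Big\}\le\mathrm{OPT}_f(\rho)\le5\min\Big\{\frac{\rho\alpha\ell^2}m,\ \alpha|\ell|\Big\}.$$

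The lower bound of WYP corrupts a single recommender, so for this family it never exceeds $\alpha|\ell|/(8m)$. Ours corrupts a constant fraction of the recommenders and gains a factor of order $m$ when $\rho$ is large.

## 4 Manipulation due to Bribery

### 4.1 Setting

Recommenders now have no intrinsic stakes. A briber has a private value $V\in(0,\upsilon]$ and a private set of recommenders that she can reach, both independent of the recommenders' types. She chooses stakes $C_i$ for reachable recommenders, and all other stakes are zero. Each recommender sees her own stake before reporting. The briber receives $(V-\|C\|_1)F(R)$.

The solution concept is perfect Bayesian equilibrium (PBE). After an unexpected offer, a recommender may hold any belief about the other offers that is feasible under the prior.

### 4.2 Results

**Theorem 5.** *Let $f$ be any nonconstant target.*

*(a) Suppose that a mechanism with budget $\beta$ has, under every finite prior, a PBE with $F(R)=f(Q)$ almost surely. Then $\beta\ge4\upsilon\,\Gamma_{\sqrt f}$.*

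*(b) Use $F=f$ with the squared-slope payments for $\sqrt f$ and $h=1$. If $\beta\ge4\upsilon J$, then under every prior a PBE exists, and every PBE has $F(R)=f(Q)$ almost surely. For small $\zeta$, it is enough that $\beta\ge20\upsilon\,\Gamma_{\sqrt f}$.*

The theorem allows $\min f=0$. The sufficient condition of WYP asks for a larger budget, but it is stated for 2-rationalizable reports, whereas part (b) concerns equilibria.

**Example 2.** In the flood-barrier example of WYP, $n=20$, $f(q)=30+\frac{100}{n}\sum_iq_i$ in millions of dollars, and $\upsilon=0.05$. They show that a budget of 5 million suffices. The least envelope of $\sqrt f$ satisfies $L_i(x)^2=25/(120+20x)$. Part (a) therefore requires $\beta\ge5(7\ln\frac76-1)>0.39$. Since $M_1L_i\le L_i(0)$, part (b) shows that $\beta=0.42$ suffices.

## 5 Conclusion

One quantity, $\Gamma_f$, determines the optimal manipulation under small stakes for every target. Applied to $\sqrt f$, it also determines the cost of defeating a briber within a factor of five.

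Two gaps remain. For stakes of arbitrary size, the worst-case ratio $K_f/\mathrm{OPT}_f$ is only located between orders $\sqrt n/\log^2n$ and $n^2$, and we have no formula for general targets that is accurate uniformly in $n$. For bribery, we do not know the exact threshold.

## A Proofs

Except in A.4 and in the proof of Theorem 5(b), we rescale money so that $\beta=1$ and $\gamma=\rho$.

### A.1 Scores and probes

Fix $i$ and a profile $z$ of the other reports. Define
$$a_z(r)=\mathrm{pay}_i((r,z),1),\qquad b_z(r)=\mathrm{pay}_i((r,z),0),\qquad W_z=a_z-b_z .$$
The expected score of report $r$ under belief $q$ is $S_z(r,q)=b_z(r)+qW_z(r)$. The loss from misreporting is $B_z(q,r)=S_z(q,q)-S_z(r,q)\ge0$. Write $W_z[x,y]=W_z(y)-W_z(x)$.

For $x<y$, expanding the two nonnegative losses gives
$$B_z(x,y)+B_z(y,x)=(y-x)\,W_z[x,y],\tag{1}$$
$$a_z(y)-a_z(x)\ge(1-y)W_z[x,y],\qquad xW_z[x,y]\le b_z(x)-b_z(y)\le yW_z[x,y].\tag{2}$$
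We use the following consequences.

- $W_z$ is increasing with values in $[-1,1]$, $a_z$ is nondecreasing, and $b_z$ is nonincreasing.
- $S_z(\cdot,q)$ is strictly increasing on $[0,q]$ and strictly decreasing on $[q,1]$.
- $G_z(q)=S_z(q,q)$ is convex with subgradient $W_z$.

A *probe* of $i$ is a triple $(\pi,p,c)$. Here $\pi$ is a finitely supported product distribution on $[0,1]^{n-1}$, $p$ maps its support to $[0,1]$, and $|c|\le\rho$. A probe defines a finite prior satisfying $\gamma$, as follows.

- The other recommenders have signals $Z\sim\pi$, beliefs $P_j(y)=y_j$, and no stakes. They report $Z$ in every BNE.
- Recommender $i$ has a constant signal, belief $P_i(y)=p(y_{-i})$, and stake $c$.

Her posterior is $q=\mathbb E\,p(Z)$, and in every BNE her report maximizes
$$\Phi(r)=\mathbb E\big[S_Z(r,p(Z))+cF(r,Z)\big].$$

The probe *succeeds at $z$* with tolerance $\epsilon$ if some maximizer $r$ of $\Phi$ satisfies $|F(r,z)-f(q,z)|\le\epsilon$. It succeeds at $z$ whenever some BNE has error at most $\epsilon$ with probability greater than $1-\pi(z)$. In particular, for an $\epsilon$-accurate mechanism, every probe succeeds at every point of its support.

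**Lemma 2.** *Suppose that all probes with $\pi=\delta_z$ succeed with tolerance $\epsilon>0$, and put $\phi=f(\cdot,z)$. Then $|F(\cdot,z)-\phi|\le\epsilon$, and for $x<y$,*
$$|\phi(y)-\phi(x)|\le2\epsilon+\frac{(y-x)W_z[x,y]}{2\rho},\tag{3}$$
$$|\phi(y)-\phi(x)|\le2\epsilon+2\sqrt{\epsilon\,(y-x)W_z[x,y]/\rho}.\tag{4}$$

*Proof.* Taking $c=0$ gives the first claim. For belief $x$ and stake $c=\pm\rho$, compare the successful maximizer with the report $y$. This gives
$$cF(y,z)-B_z(x,y)\le c\phi(x)+\rho\epsilon .$$
Hence $|\phi(y)-\phi(x)|\le2\epsilon+B_z(x,y)/\rho$. Exchange $x$ and $y$, average the two bounds, and use (1) to obtain (3).

Put $\Pi=(y-x)W_z[x,y]/\rho$. Summing (3) over $N$ equal subintervals gives the bound $2N\epsilon+\Pi/(2N)$. The choice $N=\lceil\sqrt{\Pi/(4\epsilon)}\,\rceil$ yields (4). ∎

### A.2 Proof of Theorem 1

The first lemma derives curvature from stakes.

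**Lemma 3.** *Let $\phi$ be continuous on $[0,1]$, and let $I\subseteq(0,1)$ be an open interval. Let $S^k$ be strictly proper scoring rules with values in $[0,1]$ whose functions $W^k$ converge pointwise to $W$. Let $F^k\to\phi$ uniformly, and let $c_k^-\le0\le c_k^+$ with $0<\gamma_k:=c_k^+-c_k^-\to0$. Suppose that for each $q\in I$ there are maximizers $r_k^\pm(q)$ of $S^k(r,q)+c_k^\pm F^k(r)$ such that*
$$F^k(r_k^+(q))\le\phi(q)+\kappa c_k^+,\qquad F^k(r_k^-(q))\ge\phi(q)+\kappa c_k^- .$$
*Then $\phi$ is absolutely continuous on $\bar I$, and $(\phi')^2\le\kappa W'$ almost everywhere on $I$.*

*Proof.* Let $u_k^\pm(q)$ be the maximal values. These functions are convex in $q$, with subgradients $\sigma_k^\pm(q)=W^k(r_k^\pm(q))$. Let $G^k(q)=S^k(q,q)$. The truthful report bounds $u_k^\pm$ from below, and the hypothesis bounds it from above. Hence, uniformly on $I$,
$$u_k^\pm=G^k+c_k^\pm\phi+o(\gamma_k).\tag{5}$$

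Fix continuity points $x<y$ of $W$ in $I$, and fix $t\in\mathbb R$. For $q\in[x,y]$, put $q^\pm=q+tc_k^\pm$. These points lie in $I$ for large $k$. Each of the two types $(q^\pm,c_k^\pm)$ weakly prefers its own maximizer to that of the other. Adding the two inequalities and dividing by $\gamma_k$ gives
$$t\big(\sigma_k^+(q^+)-\sigma_k^-(q^-)\big)+\phi(q^+)-\phi(q^-)+\kappa\gamma_k\ge0 .$$
Integrate over $q\in[x,y]$ and divide by $\gamma_k$ again:
$$\Bigg[\,t\,\frac{u_k^+(q^+)-u_k^-(q^-)}{\gamma_k}+\frac1{\gamma_k}\int_{q^-}^{q^+}\phi\ \Bigg]_{q=x}^{q=y}+\kappa(y-x)\ge0 .$$

At $q\in\{x,y\}$, we have $(G^k(q^+)-G^k(q^-))/\gamma_k\to tW(q)$, because the $W^k$ are monotone and their limit is continuous at $q$. By (5), the expression in brackets therefore tends to $t^2W(q)+2t\phi(q)$. So for all real $t$,
$$t^2W[x,y]+2t\big(\phi(y)-\phi(x)\big)+\kappa(y-x)\ge0 .$$
It follows that $(\phi(y)-\phi(x))^2\le\kappa(y-x)W[x,y]$.

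By Cauchy–Schwarz and the continuity of $\phi$, the increments of $\phi$ over disjoint intervals of total length $s$ sum to at most $\sqrt{2\kappa s}$ in absolute value. This is absolute continuity. Letting $y\downarrow x$ gives the bound on the derivative. ∎

The second lemma transfers curvature from one profile to another.

**Lemma 4.** *Fix $i$, profiles $z$ and $e$, and a finitely supported product distribution $\pi$ with $\pi(z),\pi(e)>0$. Let $\phi=f(\cdot,z)$ be continuous. Consider a sequence of mechanisms and tolerances $\epsilon_k\to0$ such that:*

- *$|F^k(\cdot,z)-\phi|\le\epsilon_k$;*
- *every probe $(\pi,p,0)$ succeeds at $z$;*
- *$W_v^k\to W_v$ pointwise for every $v$ in the support of $\pi$.*

*Then $W_z'=W_e'$ almost everywhere on the set where $\phi'$ exists and is nonzero.*

*Proof.* Assume $z\ne e$. Let $q\in(0,1)$ be a point where all $W_v$ are differentiable and $\phi'(q)\ne0$. Choose a closed interval $I\subset(0,1)$ around $q$ on which $\phi$ takes the value $\phi(q)$ only at $q$. Set
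$$p(z)=q+\eta/\pi(z),\qquad p(e)=q-\eta/\pi(e),\qquad p=q\text{ elsewhere},$$
with $\eta>0$ so small that all these values lie in $I$. The posterior is $q$. With $N^k=W_z^k-W_e^k$,
$$\Phi^k(y)-\Phi^k(q)=\eta\big(N^k(y)-N^k(q)\big)-\mathbb E\,B_Z^k(q,y).\tag{6}$$

Let $r_k$ be a successful maximizer. It lies in $I$, since every term of $\Phi^k$ is single-peaked with its peak in $I$. Also $|\phi(r_k)-\phi(q)|\le2\epsilon_k$, so $r_k\to q$. Monotonicity and the continuity of the limits at $q$ give $N^k(r_k)-N^k(q)\to0$.

By (6), the maximum of $\Phi^k-\Phi^k(q)$ thus tends to $0$. Using (6) and (1), and writing $N=W_z-W_e$, we obtain for every $y$
$$\eta\big(N(y)-N(q)\big)\le(y-q)\,\mathbb E\big[W_Z(y)-W_Z(q)\big]=O\big((y-q)^2\big).$$
Letting $y\to q$ from each side shows that $N'(q)=0$. ∎

*Proof of Theorem 1.* Suppose that the theorem fails. Then there are $\rho_k\to0$ and mechanisms for which every finite prior satisfying $\rho_k$ has a BNE with error at most $\epsilon_k=\kappa\rho_k$ with probability greater than $\tau$. So every probe succeeds at each $z$ with $\pi(z)\ge1-\tau$.

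Let $\mathbf 0$ and $\mathbf 1$ denote the constant profiles. By Helly's selection theorem, we may assume that $W_{i,e}^k\to W_{i,e}$ pointwise for all $i$ and both $e\in\{\mathbf 0,\mathbf 1\}$.

By (2), for any partition $0=x_0<\dots<x_N=1$,
$$\mathrm{pay}_i^k(\mathbf 1,1)\ge\sum_j(1-x_j)\,W^k_{i,\mathbf 1}[x_{j-1},x_j],\qquad \mathrm{pay}_i^k(\mathbf 0,0)\ge\sum_jx_{j-1}\,W^k_{i,\mathbf 0}[x_{j-1},x_j].$$
Sum over $i$, let $k\to\infty$, and refine the partition. The increment of a nondecreasing function is at least the integral of its derivative, so
$$\sum_i\int_0^1(1-x)\,W'_{i,\mathbf 1}\,dx\le1,\qquad\sum_i\int_0^1x\,W'_{i,\mathbf 0}\,dx\le1.\tag{7}$$

Now fix $i$, $z$ and $e\in\{\mathbf 0,\mathbf 1\}$, and put $\phi=f(\cdot,z)$. Inequality (3) holds for every $k$, so $\phi$ is continuous. Under $\pi$, let each coordinate $j$ independently equal $e_j$ with probability $\tau/n$ and $z_j$ otherwise. Then $\pi(z)\ge1-\tau$ and $\pi(e)>0$. Pass to a further subsequence along which $W_v^k$ converges for all $v$ in the support.

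Lemma 3, with $c_k^\pm=\pm\rho_k$, shows that $\phi$ is absolutely continuous and $(\phi')^2\le\kappa W_z'$ almost everywhere. Lemma 4 then gives $(\phi')^2\le\kappa W'_{i,e}$ almost everywhere. This conclusion does not depend on the further subsequence.

Hence the functions $\big(\kappa\min\{W'_{i,\mathbf 0},W'_{i,\mathbf 1}\}\big)^{1/2}$ form an envelope of $f$. By (7), $\Gamma_f\le\kappa$, a contradiction. ∎

### A.3 Proof of Proposition 1

If the claim fails, Lemma 2 applies to every $i$ and $z$. Take a $(k,\delta)$-walk. Let $i_j$ be the coordinate moved at step $j$, and let $w_j$ be the absolute change of that recommender's $W$ across the step. Since $W_z[x,y]\le a_z(y)+b_z(x)$,
$$w_j\le\sum_{o\in\{0,1\}}\big(\mathrm{pay}_{i_j}(X^j,o)+\mathrm{pay}_{i_j}(X^{j-1},o)\big).$$

Condition on the start and the displacements. Given the set of coordinates moved in the first $j$ steps, $X^j$ is fixed and $i_j$ is uniform on $j$ coordinates. Given the set moved in the first $j-1$ steps, $X^{j-1}$ is fixed and $i_j$ is uniform on $k-j+1$ coordinates. The budget therefore gives
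$$\mathbb E\,w_j\le\frac2j+\frac2{k-j+1},\qquad\text{and so}\qquad\sum_j\mathbb E\sqrt{w_j}\le4\sqrt{2k}.$$
Summing (4) along the walk yields $\Lambda\le2k\epsilon+\sqrt{128k\delta\epsilon/\rho}$. This implies $\Lambda^2\le\epsilon\,(128k\delta/\rho+4k\Lambda)$, a contradiction. ∎

### A.4 Proof of Theorem 2

Under squared-slope payments, a recommender with posterior $q$ maximizes
$$-\int_q^r(x-q)\,w_i(x)\,dx+\Psi(r),$$
where $\Psi(r)$ is her stake times the action she expects after reporting $r$.

**Lemma 5.** *Let $r$ be a maximizer with $|r-q|\le h$. Suppose that $|\Psi(r)-\Psi(x)|\le(\theta+o(1))\,\big|\int_x^rL_i\big|$ as $x\to r$, where $\theta\ge0$. Then $\big|\int_q^rL_i\big|\le\theta/\lambda$.*

*Proof.* By symmetry, let $r>q$, and suppose that $\int_q^rL_i>\theta/\lambda$. Choose $\theta'>\theta$ and $x\in(q,r)$ close to $r$ so that
$$\int_q^xL_i\ge\theta'/\lambda\qquad\text{and}\qquad\Psi(r)-\Psi(x)\le\theta'\int_x^rL_i .$$
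For $y\in[x,r]$, we have $(y-q)M_hL_i(y)\ge\int_q^yL_i\ge\theta'/\lambda$. Since $\zeta>0$, it follows that $(y-q)w_i(y)>\theta'L_i(y)$. Integrating over $[x,r]$ shows that $x$ is strictly better than $r$, a contradiction. ∎

With $F=f$, the hypothesis on $\Psi$ holds with $\theta=|C_i|$, whatever $i$ believes about the others. Suppose that all misreports have size at most $h$. Changing one coordinate at a time then gives
$$|f(R)-f(Q)|\le\sum_i\Big|\int_{Q_i}^{R_i}L_i\Big|\le\gamma/\lambda=\rho J .$$

(a) For $h=1$, the size condition is automatic. The maximal inequality gives $J\le(1+\sqrt2)E_f+n\zeta/2$, which is at most $\frac52E_f$ for small $\zeta$. If $E_f=0$, then $f$ is constant and the error is zero.

(b) As $h\to0$, we have $M_hL_i\to L_i$ at Lebesgue points, and $L_iM_hL_i$ is dominated by the integrable function $L_iM_1L_i$. So we can fix $h$ and $\zeta$ with $J\le\kappa$. Comparing a best response with the truthful report gives $\lambda\zeta(r-q)^2/2\le\gamma\|L_i\|_1$. Hence $(r-q)^2\le2\rho J\|L_i\|_1/\zeta$, which is at most $h^2$ for small $\rho$. ∎

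### A.5 Proof of Theorem 3

For the upper bound in (a), apply Theorem 2(a) to $g$ and add $\|f-g\|_\infty$.

#### Lower bound in (a)

Let a mechanism be $\epsilon$-accurate with $\epsilon>0$. We construct $g$ with $\|f-g\|_\infty+\rho\Gamma_g\le6400n^2\epsilon$.

**Step 1: blocks.** Fix $i$, and let $d(x,y)=\sup_z|f(x,z)-f(y,z)|$. By (3), $d(x,y)\le3\epsilon$ whenever $|x-y|\le\rho\epsilon$. Fix a grid on $[0,1]$ with mesh at most $\rho\epsilon$.

Define *knots* by setting $x_0=0$ and letting $x_k$ be the first grid point after $x_{k-1}$ with $d(x_{k-1},x_k)>12n\epsilon$, as long as one exists. The intervals between consecutive knots are *blocks*. Every point of a block is within $d$-distance $15n\epsilon$ of the block's left knot. The same bound holds between the last knot and any point to its right.

Consider a block $[x,y]$, and choose $z$ such that $\phi=f(\cdot,z)$ satisfies $|\phi(y)-\phi(x)|>12n\epsilon$. Set $t_0=x$, and let $t_j$ be the first grid point after $t_{j-1}$ with $|\phi(t_j)-\phi(t_{j-1})|>2\epsilon$. Each such change is at most $5\epsilon$. So $t_0<\dots<t_{2n-2}<y$ exist, and $|\phi(y)-\phi(t_{2n-2})|>(2n+2)\epsilon$. With $s=n^2\rho\epsilon/2$, inequality (4) gives
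$$W_z[t_{2n-2},y]\ge\frac{2s}{y-x}.\tag{8}$$
In particular, every block has length at least $s$.

**Step 2: changing one other report.** Suppose that $0<x<y<1$, and put $\Omega=\frac{y(1-x)}{x(1-y)}$. We claim that if $v$ and $v'$ differ in at most one coordinate and $1\le j\le n-1$, then
$$W_v[t_{2j},y]\le\Omega\cdot W_{v'}[t_{2j-2},y].\tag{9}$$

Write $t^-<t<t^+$ for $t_{2j-2}<t_{2j-1}<t_{2j}$. Toss a coin with heads probability $t$, and take $v$ on heads and $v'$ on tails. Then replace each coordinate, independently with probability $\eta$, by the corresponding coordinate of $z$. The resulting profile $Z$ has a product law $\pi$ with $\pi(z)>0$.

Let $p(Z)=\Pr[\text{heads}\mid Z]$. The probe $(\pi,p,0)$ has posterior $t$, and its objective $\Phi$ is uniformly within $n\eta$ of $t\,a_v+(1-t)\,b_{v'}$. Let $r$ be a maximizer with $|F(r,z)-\phi(t)|\le\epsilon$.

We show that $r\in[t^-,t^+]$. If $r>t^+$, write $t^+=\theta t+(1-\theta)r$ with $0<\theta<1$. The probe $(\pi,\theta p+(1-\theta)r,0)$ has posterior $t^+$ and objective $\theta\Phi+(1-\theta)\,\mathbb E\,S_Z(\cdot,r)$. By strict properness, $r$ is its only maximizer. Hence $|F(r,z)-\phi(t^+)|\le\epsilon$, which contradicts $|\phi(t^+)-\phi(t)|>2\epsilon$. The case $r<t^-$ is symmetric.

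Now $\Phi(y)\le\Phi(r)$, and the monotonicity of $a_v$ and $b_{v'}$ gives
$$t\big(a_v(y)-a_v(t^+)\big)\le(1-t)\big(b_{v'}(t^-)-b_{v'}(y)\big)+2n\eta .$$
Let $\eta\to0$ and apply (2). We obtain $t(1-y)W_v[t^+,y]\le(1-t)\,y\,W_{v'}[t^-,y]$, which implies (9).

**Step 3: summing over blocks.** Call a block *short* if $y-x\le\min\{x,1-y\}/n$. For a short block, $\Omega^{n-1}\le(1+1/n)^{2n}<8$. Move from $z$ to $\mathbf 0$ one coordinate at a time, applying (9) with $j=n-1,\dots,1$. By (8),
$$W_{\mathbf 0}[x,y]\ge\frac{s}{4(y-x)} .$$
Since $W_{\mathbf 0}[0,1]\le2$, the reciprocal lengths of the short blocks sum to at most $8/s$.

Next, list the blocks with $y-x>x/n$ from left to right. The first $n$ contribute at most $n/s$. The later ones have left endpoints at least $ns(1+1/n)^j$ for $j=0,1,\dots$, and hence lengths at least $s(1+1/n)^j$. They contribute at most $(n+1)/s$. The blocks with $y-x>(1-y)/n$ are handled symmetrically. Altogether,
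$$\sum_{\text{blocks}}\frac1{y-x}\le\frac{4n+10}s\le\frac{28}{n\rho\epsilon}.\tag{10}$$

**Step 4: interpolation.** Round each $q_i$ at random to an endpoint of its block, preserving the mean. Points beyond the last knot are rounded to that knot. Perform these roundings independently, and let $g(q)$ be the expectation of $f$ at the rounded profile.

Each rounding changes $f$ by at most $30n\epsilon$, so $\|f-g\|_\infty\le30n^2\epsilon$. An envelope of $g$ equals $15n\epsilon/(y-x)$ on each block and zero beyond the last knot. By (10),
$$\rho\Gamma_g\le\rho\cdot n\cdot(15n\epsilon)^2\cdot\frac{28}{n\rho\epsilon}=6300\,n^2\epsilon .$$
This proves (a).

#### Part (b)

Let $d\ge10$, $N=2^d$, $n=(d+1)N$ and $\rho=1/N$. There are $N$ *experts*, indexed by $\sigma\in\{0,1\}^d$, and $d$ groups of $N$ *selectors*. With $u_k$ the average of group $k$, put
$$\theta_k=\frac1{2d}+\Big(1-\frac1d\Big)u_k,\qquad\omega_\sigma=\prod_k\theta_k^{\sigma_k}(1-\theta_k)^{1-\sigma_k},\qquad f(q)=\sum_\sigma\omega_\sigma q_\sigma .$$
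The weights $\omega_\sigma$ are positive and sum to one.

When $u=\sigma$, we have $\omega_\sigma\ge\frac12$. So if $\|f-g\|_\infty\le\frac18$, any envelope of $g$ has $\int L_\sigma\ge\frac14$ for every expert. Then $\Gamma_g\ge N/32$. Hence $K_f(\rho)\ge1/32$.

Now take $F=f$. Pay expert $\sigma$ the amount $\frac12\omega_\sigma(r)\,(1-(r_\sigma-o)^2)$, and pay selector $j$ the amount $\frac1{2dN}(1-(r_j-o)^2)$. The total is at most one.

The function $f$ is $(1/N)$-Lipschitz in each selector's report. A best response of selector $j$ therefore satisfies $|r_j-q_j|\le2d|C_j|$. Together, the selectors change the action by at most $2d\rho/N$.

The best response of expert $\sigma$ is the projection onto $[0,1]$ of
$$C_\sigma+\frac{\mathbb E[\omega_\sigma P_\sigma(Y)]}{\mathbb E[\omega_\sigma]} .$$
Given the others' pure strategies, the selectors' reports are independent. So the $d$ factors of $\omega_\sigma$ are independent, each with mean at least $1/(2d)$ and variance at most $1/(4N)$. Since $d^3\le N$,
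$$\mathrm{Var}(\omega_\sigma)\le\big((1+d^2/N)^d-1\big)(\mathbb E\,\omega_\sigma)^2\le\frac{2d^3}N(\mathbb E\,\omega_\sigma)^2 .$$
By Cauchy–Schwarz, $|\mathbb E[\omega_\sigma(P_\sigma(Y)-q_\sigma)]|\le\sqrt{d^3/N}\ \mathbb E\,\omega_\sigma$. This inequality is preserved under averaging over any belief about strategies. Thus $|r_\sigma-q_\sigma|\le\rho+\sqrt{d^3/N}$.

Since $f$ is a convex combination of the experts' reports, the mechanism guarantees error $3\sqrt{d^3/N}=O(\log^2n/\sqrt n)$. ∎

### A.6 Proof of Theorem 4

We have $E_f\le2\alpha\ell^2/m$, so Theorem 2(a) guarantees error $5\rho\alpha\ell^2/m$. The constant rule $F=\bar f$ guarantees error $\alpha|\ell|$. This proves the upper bound.

For the lower bound, assume $\ell>0$. The other sign follows by negating $f$, $F$ and the stakes, since nonnegativity of the action is not used. Give recommenders $m+1,\dots,n$ fixed beliefs and no stakes, and omit them from the notation. Put
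$$s=\frac\alpha{20},\qquad\ell_0=\frac\ell m,\qquad c=\frac\rho m,\qquad\delta=s\min\Big\{\frac18,\frac{\rho\ell_0}{640}\Big\}.$$
The target is nondecreasing, and it is affine with slope $\ell_0$ in each coordinate on $[t-2s,t+2s]^m$.

Let a mechanism be $\epsilon$-accurate, so that $|F-f|\le\epsilon$. We show that $\epsilon\ge\ell\delta/16$, which proves the theorem with $c_0=1/204800$. We may assume that $\epsilon\le\ell s/16$.

**Step 1: a profile with many influential recommenders.** Choose $z\in[t-s,t+s]^m$ at which $F(z)-\frac{\ell_0}2\sum_iz_i$ is within $\ell_0s/16$ of its supremum over this cube. Comparison with the top corner gives
$$\frac{\ell_0}2\sum_i(t+s-z_i)\le2\epsilon+\frac{\ell_0s}{16}\le\frac{3\ell s}{16}.$$
So at most $3m/8$ coordinates have $z_i<t$.

Write $W_i$, $S_i$ and $G_i$ for the score functions of $i$ at $z_{-i}$. Since $z_i\in[\frac1{20},\frac{19}{20}]$, inequality (2) gives $W_i[0,1]\le20\sum_o\mathrm{pay}_i(z,o)$. Hence $\sum_iW_i[0,1]\le40$. The set $T$ of recommenders with $z_i\ge t$ and $W_i[0,1]\le160/m$ therefore has at least $m/4$ members.

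**Step 2: each member of $T$ can be moved.** Fix $i\in T$, and let
$$u(q)=\sup_r\big[S_i(r,q)+cF(r,z_{-i})\big],\qquad q_0=t-s+\delta .$$
We claim that for some $q_i\in[q_0,z_i]$, the supremum over $|r-q_i|\le\delta$ is strictly less than $u(q_i)$.

Suppose not. Then at each $q\in[q_0,z_i]$, the convex function $u$ has a subgradient that is at most $W_i(q+\delta)$. Hence
$$(u-G_i)(z_i)-(u-G_i)(q_0)\le\int_{q_0}^{z_i}W_i[q,q+\delta]\,dq\le\frac{160\,\delta}m\le\frac{c\ell_0s}4 .$$
On the other hand, $(u-G_i)(z_i)\ge cF(z)$. Every $r$ with $|r-q_0|\le\delta$ lies in $[t-s,\,z_i-3s/4]$, so the choice of $z$ gives $F(r,z_{-i})\le F(z)-\frac5{16}\ell_0s$. The left-hand side above is therefore at least $\frac5{16}c\ell_0s$, a contradiction.

**Step 3: moving them together.** Consider the following prior, in which all beliefs have the form $P_j(y)=y_j$.

- Each $i\in T$ has signal $q_i$ with probability $\eta$, and signal $z_i$ otherwise. Independently, she has stake $c$ with probability $\eta$, and no stake otherwise.
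- Each $j\notin T$ has signal $z_j$ and no stake.

This prior is finite and satisfies $\gamma$. In any BNE, types without a stake are truthful, so $i$ faces $z_{-i}$ with probability at least $1-2m\eta$. Payoffs are bounded. For small $\eta$, Step 2 therefore shows that type $(q_i,c)$ always reports at distance greater than $\delta$ from $q_i$.

Take an accurate BNE. There is a set $T'\subseteq T$ of at least $m/8$ recommenders whose types $(q_i,c)$ each misreport in one common direction with positive probability. With positive probability, all members of $T'$ do so while every other recommender $j$ truthfully reports $z_j$. On this event,
$$2\epsilon\ge|f(R)-f(Q)|\ge\frac m8\,\ell_0\delta=\frac{\ell\delta}8 .$$
This completes the proof. ∎

### A.7 Proof of Theorem 5

#### Part (a)

Priors in which the briber reaches nobody show that $F=f$, and that all probes with $c=0$ succeed with tolerance zero.

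Fix $i$ and $z$, and put $\phi=f(\cdot,z)$. Consider the point prior with beliefs $(q,z)$ and a briber of value $\upsilon$ who reaches only $i$. In the given PBE, the briber earns at most $\upsilon\phi(q)$. Offering $c\in(0,\upsilon)$ is not a profitable deviation. So some maximizer $r$ of $S_z(r,q)+c\phi(r)$ satisfies
$$\phi(r)\le\phi(q)+\frac c{\upsilon-c}\,\phi(q).\tag{11}$$
Comparing $r$ with any report $y$ and using (1) gives
$$\phi(y)\le\frac\upsilon{\upsilon-c}\,\phi(q)+\frac{2|y-q|}c .$$
This holds for all $q$, $y$ and $c$, so $\phi$ is bounded and continuous.

Let $I\subseteq(0,1)$ be an open interval, and let $\kappa>\sup_I\phi/\upsilon$. By (11), Lemma 3 applies to the constant sequence of scores, with $c_k^-=0$ and $c_k^+\downarrow0$. Hence $\phi$ is absolutely continuous on $[0,1]$. Using intervals with rational endpoints, we obtain $\upsilon(\phi')^2\le\phi\,W_z'$ almost everywhere.

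By Lemma 4, we may replace $W_z'$ in this inequality by $W'_{i,\mathbf 0}$ or by $W'_{i,\mathbf 1}$. For every $\eta>0$, the derivative of $\sqrt{\phi+\eta}$ is thus bounded in absolute value by
$$\Big(\min\{W'_{i,\mathbf 0},W'_{i,\mathbf 1}\}/(4\upsilon)\Big)^{1/2}.$$
Letting $\eta\to0$ shows that these functions form an envelope of $\sqrt f$. Now (7) gives $4\upsilon\Gamma_{\sqrt f}\le1=\beta$.

#### Part (b)

Let $g=\sqrt f$ have least envelope $L$. The assumption says that $\lambda\ge4\upsilon$. The last sentence of (b) follows because $J\le5\Gamma_g$ for small $\zeta$, as in A.4.

Consider recommender $i$ after she has seen her stake, and let $\mu_i(x)$ be her expectation of $g(x,R_{-i})$. This function is continuous. Since $f=g^2$,
$$|\Psi(r)-\Psi(x)|\le|C_i|\,\big(\mu_i(r)+\mu_i(x)\big)\,\Big|\int_x^rL_i\Big| .$$
By Lemma 5, every best response satisfies
$$d_i:=\Big|\int_{Q_i}^{R_i}L_i\Big|\le\frac{|C_i|}{2\upsilon}\,\mu_i(R_i).\tag{12}$$
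Also $|g(R)-g(Q)|\le\sum_id_i$. Define
$$m(c)=\mathbb E[f(R)\mid C=c]^{1/2},\qquad m_0=\mathbb E[f(Q)]^{1/2}.$$
A recommender with no stake is truthful, so the briber can secure $Vm_0^2$ by offering nothing.

**Every PBE is exact.** Let $m^*$ be the essential supremum of $m(C)$ in equilibrium. It is finite because $f$ is continuous. Beliefs on the equilibrium path are correct. Given $C_i$, recommender $i$'s type and report are independent of the other stakes and reports. By (12) and Jensen's inequality,
$$\mathbb E[d_i^2\mid C]=\mathbb E[d_i^2\mid C_i]\le\Big(\frac{C_i}{2\upsilon}\Big)^2\mathbb E[f(R)\mid C_i]\le\Big(\frac{C_i\,m^*}{2\upsilon}\Big)^2 .$$
Minkowski's inequality then gives
$$m(C)\le m_0+\frac{\|C\|_1}{2\upsilon}\,m^* .\tag{13}$$

Optimality for the briber requires $(V-\|C\|_1)\,m(C)^2\ge Vm_0^2$, and so $m(C)\ge m_0$. If $m^*=0$, then $f(R)=f(Q)=0$ almost surely.

Otherwise put $u=m_0/m^*\le1$. On the event $m(C)>0$, optimality gives $\|C\|_1/\upsilon\le1-u^2$. Taking the essential supremum in (13), we obtain
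$$1\le u+\tfrac12(1-u^2),\qquad\text{that is,}\qquad(1-u)^2\le0 .$$
So $u=1$ and $m_0>0$. Hence $C=0$ and $R=Q$ almost surely.

**A PBE exists.** Let the briber offer nothing. Let a recommender who receives an offer believe that nobody else did, and play her smallest best response. Then $\mu_i(R_i)\le\mu_i(Q_i)+d_i$ and $\|\mu_i(Q_i)\|_2\le m_0$.

Consider a deviation to offers $c$, and put $\theta=\|c\|_1/(2\upsilon)$. If $\theta\ge\frac12$, the briber earns at most zero. Otherwise, (12) gives
$$\|d_i\|_2\le\frac{|c_i|}{2\upsilon}\cdot\frac{m_0}{1-\theta},\qquad\text{and so}\qquad m(c)\le\frac{m_0}{1-\theta}.$$
Since $V\le\upsilon$, the deviation earns at most
$$V\,\frac{1-2\theta}{(1-\theta)^2}\,m_0^2\le Vm_0^2 .$$
It is therefore unprofitable. ∎
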